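\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\domain}{\mathcal{G}^+_N}
\newcommand{\dig}{\mathit{dig}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly tight distance bounds for high dimensional consistent digital rays\\ and the optimal trade-off for 2-D weak rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of consistent digital rays (CDR) joins the origin to every point of $\Z^d$ by monotone grid paths that form a tree without leaves. Its error is the largest Hausdorff distance between a path of length at most $N$ and the corresponding Euclidean segment. Error $O(\log N)$ is achievable in every dimension, while the best lower bound known for $d\ge 3$ is the $\Omega(\log^{1/(d-1)}N)$ bound of Chiu, Korman, Suderland and Tokuyama.

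We show that the error is $\Omega(\log N/\log(d\log N))$, with an absolute constant. In every fixed dimension this is within a factor $\log\log N$ of the upper bound. We also solve, up to constant factors, the two planar problems behind this question. The smallest error of a two dimensional \emph{weak} CDR with at most $\kappa$ inner leaves is $\Theta(1+\log N/\log(2+\kappa/N))$, and an analogous formula holds for the discrepancy of two-colored pointsets. In particular, $N^{1+\varepsilon}$ inner leaves suffice for constant error, where earlier constructions used $\Theta(N^2)$.
\end{abstract}

\section{Introduction}

Two Euclidean segments that start at the same point never meet again once they have separated, and each of them can be prolonged. If segments are rounded to the grid one at a time, two of them may separate and meet many times. Notions that are built on segments, such as star-shaped regions, then lose their basic properties. Consistent digital rays avoid this by choosing all grid paths from the origin together. The price is that some paths must stray from the segments they represent. This price is known in the plane, and we study it in three and more dimensions.

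\subsection*{Preliminaries}

Let $o$ be the origin, $e_1,\dots,e_d$ the unit vectors, $|v|$ the $L_1$ norm of $v$, and $\domain=\{v\in\N^d : |v|\le N\}$. Logarithms have base $2$ unless a base is shown, and $N\ge 2$ throughout. We take the axioms of consistency in the tree form in which they are used in~\cite{CKST}.

\begin{definition}
A \emph{weak CDR} is a spanning tree of $\Z^d$, rooted at $o$, in which the parent of each $v\ne o$ is obtained by moving one nonzero coordinate of $v$ one unit towards zero. The \emph{digital ray} $\dig(o,v)$ is the tree path from $o$ to $v$. The tree is a \emph{CDR} if it also has the \emph{prolongation property}: every vertex has a child.
\end{definition}

The same definition applies to trees on $\domain$, where prolongation is required only if $|v|<N$. Our lower bounds hold for both versions. A vertex of a weak CDR on $\domain$ with $|v|<N$ and no child is an \emph{inner leaf}.

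The \emph{error} is the maximum, over $p\in\domain$, of the Hausdorff distance between $\dig(o,p)$ and the segment $\overline{op}$ in the $L_\infty$ metric. Thus, if the error is $E$, then
\begin{equation}\label{eq:close}
\text{for all $p\in\domain$ and $v\in\dig(o,p)$ there is $\lambda\in[0,1]$ with } \|v-\lambda p\|_\infty\le E .
\end{equation}
For $d\ge2$ the ray to $e_1+e_2$ passes through $e_1$ or $e_2$, so $E\ge 1/2$.

\subsection*{Previous Work}

The axiomatic study of digital segments goes back to Luby~\cite{Luby}. His paper contains a planar construction with $O(\log N)$ error and a matching lower bound, credited to H\r{a}stad, that rests on Schmidt's theorem on the discrepancy of sequences~\cite{Schmidt}. These bounds were found again by Chun \emph{et al.}~\cite{CKNT} for rays and by Christ \emph{et al.}~\cite{CPS} for segments between arbitrary points. The CDR of~\cite{CKNT} has $O(\log N)$ error in every fixed dimension.

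Chiu, Korman, Suderland and Tokuyama~\cite{CKST} noticed that the planar lower bound does not carry over to $d\ge3$. A ray that ends in a coordinate plane may be prolonged out of that plane, so the plane carries only a weak CDR. They proved that a planar weak CDR with $\kappa$ inner leaves has error $\Omega(N\log N/(N+\kappa))$, using a discrepancy bound for red and blue points. With a packing argument that limits $\kappa$, this gave an $\Omega(\log^{1/(d-1)}N)$ bound for CDRs in $\Z^d$. To our knowledge that bound has not been improved since.

The same paper constructs weak CDRs with error $5/2$ and $\Theta(N^2)$ inner leaves, and asks how the number of inner leaves depends on the error. Gibson-Lopez and Zamarripa~\cite{GZ} lowered the error to the optimal value $3/2$, again with $\Theta(N^2)$ inner leaves. They left open whether constant error is possible with $o(N^2)$ inner leaves.

\subsection*{Results and paper organization}

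We keep the strategy of~\cite{CKST}, which passes from a CDR to a plane and from the plane to a two-colored pointset, and we strengthen each step. All implied constants below are absolute.

\begin{enumerate}[label=\roman*.]
\item In Section~\ref{sec:map} we map a planar forest of monotone paths into a two-colored pointset. The forest need not reach the origin, so the mapping also applies to planes that are parallel to a coordinate plane.

\item Let $R$ and $B$ be finite sets of red and blue points in $[0,1]^2$ with $m=|B|-|R|>0$. Write $P[x,y]$ for the number of points of $P$ in $[0,x]\times[0,y]$. Following~\cite{CKST}, the \emph{discrepancy} of the pair is
\[
D^*_{R,B}=\sup_{x,y\in[0,1]}\bigl|B[x,y]-R[x,y]-mxy\bigr| .
\]

\begin{theorem}[Two colors discrepancy]\label{thm:disc}
For every integer $m\ge1$ and every real $k\ge1$, the smallest discrepancy of a pair with $|B|-|R|=m$ and $|B|+|R|\le km$ is
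\[
\Theta\left(1+\frac{\log m}{\log 2k}\right).
\]
\end{theorem}

For a pair with exactly $km$ points, the bound of~\cite{CKST} is $\Omega(\log(km)/k)$. We prove the lower bound in Section~\ref{sec:disc} and the upper bound in Section~\ref{sec:points}.

\item The same formula governs weak CDRs.

\begin{theorem}\label{thm:weak}
For every $\kappa\ge0$, the smallest error of a weak CDR on $\domain\subset\Z^2$ with at most $\kappa$ inner leaves is
\[
\Theta\left(1+\frac{\log N}{\log(2+\kappa/N)}\right).
\]
The lower bound holds even if only the inner leaves $v$ with $|v|\ge N/2$ are counted.
\end{theorem}

The two directions are proved in Sections~\ref{sec:weaklower} and~\ref{sec:weakupper}. It follows that there are constants $c,C>0$ such that, for $C\le E\le c\log N$, the number of inner leaves needed for error at most $E$ is $N^{1+\Theta(1/E)}$. This answers the questions of~\cite{CKST} and~\cite{GZ} mentioned above.

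\item In Section~\ref{sec:high} we show that a CDR with small error has few inner leaves in some plane close to the $x_1x_2$-plane. This gives our main result.

\begin{theorem}\label{thm:main}
For every $d\ge3$, any CDR in $\Z^d$ has error
\[
\Omega\left(\frac{\log N}{\log(d\log N)}\right).
\]
In particular, the error is $\Omega(\log N/\log\log N)$ for every fixed $d$, and even for $d=\log^{O(1)}N$ (with a constant that depends on the exponent).
\end{theorem}
\end{enumerate}

Theorem~\ref{thm:main} falls short of the $O(\log N)$ upper bound by a factor $\log\log N$, and we do not close this gap. We return to it in Section~\ref{sec:final}.

\section{Mapping a forest into a pointset}\label{sec:map}

Let $L_n=\{v\in\N^2: v_1+v_2=n\}$ be the $n$-th \emph{layer} of the quadrant. A \emph{forest on the layers $n,\dots,n+T$} has vertex set $L_n\cup\dots\cup L_{n+T}$, and each vertex $v$ has at most one parent, which is $v-e_1$ or $v-e_2$. Vertices without a parent may occur in any layer. An \emph{inner leaf} of the forest is a vertex outside $L_{n+T}$ that has no child. The forest has \emph{deviation at most $E$} if
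\[
\Bigl|v_1-(v_1+v_2)\frac{p_1}{p_1+p_2}\Bigr|\le E\qquad\text{whenever $v$ is an ancestor of $p$.}
\]

\begin{lemma}\label{lem:dev}
Consider a weak CDR with error $E$ on $\domain\subset\Z^d$. Fix the values of the coordinates $3,\dots,d$, and take consecutive layers $n,\dots,n+T$ of the resulting plane, with $n\ge1$, that lie in $\domain$. The forest induced on these layers has deviation at most $E$.
\end{lemma}

\begin{proof}
The quantity to be bounded equals $|v_1p_2-v_2p_1|/(p_1+p_2)$. With $\lambda$ as in~\eqref{eq:close},
\[
|v_1p_2-v_2p_1|=|(v_1-\lambda p_1)p_2-(v_2-\lambda p_2)p_1|\le E(p_1+p_2).\qedhere
\]
\end{proof}

The mapping of~\cite{CKST} turns every split vertex into a blue point and every inner leaf into a red point. Ours looks only at a family of disjoint paths that cross all the layers, and it records where neighboring paths move apart or together.

\begin{lemma}\label{lem:map}
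Suppose that a forest on the layers $n,\dots,n+T$, $T\ge1$, has $\kappa$ inner leaves and deviation at most $E$, and that $T(T+\kappa+1)\le n$. Then there are pointsets $R$ and $B$ with
\[
|B|-|R|=T,\qquad |R|\le\kappa,\qquad D^*_{R,B}\le 2E+2 .
\]
\end{lemma}

\begin{proof}
The subtrees of the vertices of $L_n$ are disjoint, and each one that does not reach $L_{n+T}$ contains an inner leaf. Hence there are $s\ge n+1-\kappa$ vertex-disjoint paths $P_1,\dots,P_s$ from $L_n$ to $L_{n+T}$. In each step the first coordinate of a path grows by $0$ or $1$, so disjoint paths keep their order. We number them by increasing first coordinate.

Let $f_i(t)\in\{0,1\}$ be the increase of the first coordinate in step $t\in\{1,\dots,T\}$ of $P_i$. Let $\theta_i$ be the first coordinate of the last vertex of $P_i$, divided by $n+T$. Put $f_0\equiv0$, $\theta_0=0$ and $f_{s+1}\equiv1$, $\theta_{s+1}=1$. At most $T+\kappa$ vertices of $L_{n+T}$ are not the end of a path. Together with the bound on the deviation, this gives
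\begin{equation}\label{eq:paths}
0\le\theta_{i+1}-\theta_i\le\frac{T+\kappa+1}{n+T}\le\frac1T\quad(0\le i\le s),
\qquad
\Bigl|\sum_{t=1}^{\tau}f_i(t)-\tau\theta_i\Bigr|\le 2E\quad(0\le i\le s+1)
\end{equation}
for all $0\le\tau\le T$.

For $1\le i\le s+1$ and $1\le t\le T$, place a blue point at $(\theta_i,t/T)$ if $f_i(t)-f_{i-1}(t)=1$, and a red point if this difference is $-1$. No two points coincide, because $\theta_s=1$ forces $f_s\equiv1$. For each $t$ the differences add up to $1$, so $|B|-|R|=T$.

Consider a red point. Then $2\le i\le s$, and in step $t$ the path $P_{i-1}$ goes from some first coordinate $a$ to $a+1$, while $P_i$ stays at some $b>a+1$. There are $b-a-1$ vertices of $L_{n+t-1}$ strictly between the two paths. Their children have first coordinates in $\{a+2,\dots,b-1\}$, since the vertices at $a+1$ and $b$ already have parents on the paths. This set has only $b-a-2$ elements, so one of the vertices is an inner leaf. Different red points give different inner leaves, and thus $|R|\le\kappa$.

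Finally, let $x,y\in[0,1]$, let $\tau=\lfloor Ty\rfloor$, and let $i$ be the largest index with $\theta_i\le x$. The differences telescope to $B[x,y]-R[x,y]=\sum_{t\le\tau}f_i(t)$. By~\eqref{eq:paths} this is within $2E$ of $\tau\theta_i$, and
\[
0\le Txy-\tau\theta_i=x(Ty-\tau)+\tau(x-\theta_i)\le2 .\qedhere
\]
\end{proof}

\section{Bichromatic discrepancy}\label{sec:disc}

The proof in~\cite{CKST} tests the discrepancy function against a Riesz product, as in Hal\'asz's proof~\cite{Halasz} of Schmidt's theorem. It gains about $1/k$ at each of logarithmically many scales. We use instead the idea of Schmidt's original proof~\cite{Schmidt} (see also~\cite{TW}), which follows the extreme values of the discrepancy function over nested intervals. The point is that $B[x,y]-R[x,y]$ is an integer however many red points there are. This lets us gain a constant, independent of $k$, each time the scale grows by a factor $O(k)$.

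\begin{lemma}\label{lem:disc}
Let $|B|-|R|=m\ge1$ and $|B|+|R|\le km$, and put $K=8\lceil k\rceil$. Then $D^*_{R,B}\ge\frac1{36}\lfloor\log_K m\rfloor$.
\end{lemma}

\begin{proof}
Stretch the square vertically by the factor $m$ and call the second coordinate $t\in[0,m]$. Let $D(x,t)$ be the number of blue points minus the number of red points in $[0,x]\times[0,t]$, minus $xt$. For an interval $I\subset[0,m]$, let $n_I$ be the number of points in $[0,1]\times I$, and let
\[
U_I(x)=\sup_{t\in I}D(x,t).
\]
Put $s=\lfloor\log_K m\rfloor$. For $0\le i\le s$, cut $(0,m]$ into $K^i$ equal half-open intervals, which we call the intervals of \emph{level} $i$. Let $\Phi_i$ be the average of $\int_0^1U_I(x)\,dx$ over these intervals. Since $|\Phi_i|\le D^*_{R,B}$, it suffices to prove that $\Phi_{i-1}\ge\Phi_i+1/18$ for $1\le i\le s$.

Let $\ell=m/K^i\ge1$ and $\delta=1/(K\ell)\le 1/8$. Inside each interval $J$ of level $i-1$, pair every interval $I=(a,a+\ell]$ of level $i$ in the first half of $J$ with its translate $I'=I+K\ell/2$. Writing $G=U_{I'}-U_I$, we have
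\begin{equation}\label{eq:max}
U_J\ \ge\ \max(U_I,U_{I'})\ =\ \frac{U_I+U_{I'}}2+\frac{|G|}2 .
\end{equation}

Call $x\in[0,1-\delta]$ \emph{free} if $(x,x+\delta]\times(I\cup I')$ contains no point. The free values have measure at least $1-\delta-\delta(n_I+n_{I'})$. If $x$ is free, there is an integer $\nu$ such that $D(x+\delta,t)=D(x,t)+\nu-\delta t$ for all $t\in I$. As $\delta\ell=1/K$, it follows that
\[
U_I(x+\delta)-U_I(x)\in \nu-\delta a+[-1/K,\,0].
\]
The same holds for $I'$, with another integer in place of $\nu$ and with $\delta(a+K\ell/2)=\delta a+1/2$ in place of $\delta a$. Therefore $G(x+\delta)-G(x)$ is within $1/K$ of an element of $\Z+1/2$, and
\[
|G(x)|+|G(x+\delta)|\ge\frac12-\frac1K\ge\frac38 .
\]
Integrating over the free values gives
\[
\int_0^1|G(x)|\,dx\ \ge\ \frac3{16}\bigl(1-\delta-\delta(n_I+n_{I'})\bigr).
\]
There are $m/(2\ell)$ pairs in total and at most $km$ points. So the average of $\delta(n_I+n_{I'})$ over all pairs is at most $2k\ell\delta\le1/4$, and the average of $\int|G|$ is at least $\frac3{16}\cdot\frac58=\frac{15}{128}$. We now integrate~\eqref{eq:max} and average over all pairs to obtain $\Phi_{i-1}\ge\Phi_i+15/256>\Phi_i+1/18$.
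\end{proof}

At $(x,y)=(1/(2m),1)$ we have $mxy=1/2$, so $D^*_{R,B}\ge1/2$ always holds. Together with Lemma~\ref{lem:disc}, this proves the lower bound of Theorem~\ref{thm:disc}.

\section{Lower bound for two dimensional weak CDRs}\label{sec:weaklower}

Lemma~\ref{lem:map} needs a short range of layers. Passing to such a range costs only a constant factor in the final bound. We state the result for forests, since Section~\ref{sec:high} needs it in that form.

\begin{lemma}\label{lem:forest}
Let $k$, $\Lambda$ and $n\ge\Lambda$ be positive integers. If a forest on the layers $n,\dots,n+\Lambda$ has at most $k\Lambda$ inner leaves and deviation at most $E$, then
\[
E\ \ge\ \frac{\log\Lambda}{144\log(40k)}-2 .
\]
\end{lemma}

\begin{proof}
If $\Lambda<4k$, the right-hand side is negative. Otherwise let $T=\lfloor\sqrt{\Lambda/(4k)}\rfloor$, so that $T\ge1$ and $T\ge\sqrt{\Lambda/(16k)}$. Consider the restrictions of the forest to the layers $n+jT,\dots,n+(j+1)T$ for $0\le j<\lfloor\Lambda/T\rfloor$. Their sets of inner leaves are disjoint and consist of inner leaves of the whole forest. There are at least $\Lambda/(2T)$ restrictions, so one of them has $\kappa\le2kT$ inner leaves.

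Since $T(T+\kappa+1)\le4kT^2\le\Lambda\le n$, Lemma~\ref{lem:map} applies to this restriction. It yields pointsets with $|B|-|R|=T$ and $|B|+|R|\le T+2\kappa\le5kT$. By Lemma~\ref{lem:disc},
\[
2E+2\ \ge\ \frac1{36}\left(\frac{\log T}{\log(40k)}-1\right)\ \ge\ \frac1{36}\left(\frac{\log\Lambda}{2\log(40k)}-\frac32\right),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weak}]
Let $n=\lceil N/2\rceil$, $\Lambda=\lfloor N/2\rfloor\ge N/3$ and $k=\lceil3\kappa/N\rceil+1$. By Lemma~\ref{lem:dev}, we can apply Lemma~\ref{lem:forest} to the layers $n,\dots,N$ of the weak CDR, with $E$ equal to its error. We have $\log(40k)=O(\log(2+\kappa/N))$, and the additive constants are absorbed because $E\ge1/2$.
\end{proof}

\section{Lower bound for CDRs in high dimensions}\label{sec:high}

The packing argument of~\cite{CKST} shows that the $x_1x_2$-plane of a CDR with error $E$ has $O(E)^{d-2}N$ inner leaves in its outer half. Combined with Theorem~\ref{thm:weak}, this already gives $E=\Omega(\log N/(d\log\log N))$. To remove the factor $d$, we run the packing argument for many parallel planes at once and choose the best one.

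\begin{lemma}\label{lem:plane}
Consider a CDR in $d\ge3$ dimensions with error $E$ on $\domain$. Let $\Lambda=\lfloor N/(2d)\rfloor$ and $n=N-2\Lambda$, and assume that $d^2\lceil E\rceil\le\Lambda$. Then there is a plane parallel to the $x_1x_2$-plane whose layers $n,\dots,n+\Lambda$ lie in $\domain$ and induce a forest with at most $1200\,d^3\lceil E\rceil\Lambda$ inner leaves.
\end{lemma}

\begin{proof}
Let $H=d\lceil E\rceil$, so that $dH\le\Lambda$. For $h\in\{1,\dots,H\}^{d-2}$, let $F_h$ be the forest induced on
\[
\{v\in\N^d:\ (v_3,\dots,v_d)=h,\ \ n\le v_1+v_2\le n+\Lambda\}.
\]
All these vertices satisfy $|v|<N$. Each $F_h$ has at most $2\Lambda$ inner leaves with $v_1=0$ or $v_2=0$. We bound the number of the other inner leaves, summed over all $h$.

Let $v$ be one of them. All its coordinates are positive, so all its descendants in the CDR lie in $\N^d$. By prolongation, $v$ has a descendant $p$ with $|p|=N$, and we \emph{charge} $v$ to one such $p$. Since $v$ has no child in its own plane, $\dig(o,p)$ leaves $v$ in one of the directions $e_3,\dots,e_d$. Hence at most $p_3+\dots+p_d$ vertices are charged to $p$.

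Next we locate $p$. Take $\lambda$ as in~\eqref{eq:close}. Adding up the coordinates gives
\[
\lambda N\ \ge\ |v|-dE\ \ge\ N-3\Lambda\ \ge\ \Bigl(1-\frac3{2d}\Bigr)N .
\]
Because $d\ge3$, this implies $1/\lambda\le1+3/d$. For $i\ge3$ we conclude that
\[
1\ \le\ p_i\ \le\ \frac{v_i+E}{\lambda}\ \le\ H\Bigl(1+\frac1d\Bigr)\Bigl(1+\frac3d\Bigr)\ \le\ H\Bigl(1+\frac5d\Bigr).
\]
A vertex with $|p|=N$ is determined by $p_1$ and $p_3,\dots,p_d$. So at most $(N+1)H^{d-2}(1+5/d)^{d-2}\le149(N+1)H^{d-2}$ vertices receive a charge, and each receives at most $(d-2)(1+5/d)H\le2dH$.

There are $H^{d-2}$ forests, and $N+1\le2d(\Lambda+1)\le4d\Lambda$. Thus some $F_h$ has at most
\[
2\Lambda+149\cdot4d\Lambda\cdot2dH\ \le\ 1200\,d^3\lceil E\rceil\Lambda
\]
inner leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the error. If $d>N^{1/4}$, or if $N$ is below an absolute constant, the claimed bound is $O(1)$ and follows from $E\ge1/2$. There is also nothing to prove if $E\ge\log N$.

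In the remaining case $\lceil E\rceil\le2\log N$, and $\Lambda=\lfloor N/(2d)\rfloor$ satisfies
\[
\Lambda\ \ge\ \tfrac12N^{3/4}-1\ \ge\ 2\sqrt N\log N\ \ge\ d^2\lceil E\rceil .
\]
Lemma~\ref{lem:plane} provides a forest on the layers $n,\dots,n+\Lambda$, where $n=N-2\Lambda\ge\Lambda$, with at most $k\Lambda$ inner leaves for $k=1200\,d^3\lceil E\rceil$. Its deviation is at most $E$ by Lemma~\ref{lem:dev}. Since $\Lambda\ge\sqrt N$ and $E\ge1/2$, Lemma~\ref{lem:forest} gives
\[
5E\ \ge\ E+2\ \ge\ \frac{\log N}{288\log(96000\,d^3\log N)} .\qedhere
\]
\end{proof}

\section{Point sets with small discrepancy}\label{sec:points}

We now show that Lemma~\ref{lem:disc} is tight. We start from the digit reversal of van der Corput (see~\cite{Matousek}) in a base $q$. There, one digit can contribute as much as $\Theta(q)$ to the discrepancy. We take $q$ times as many points and give them weights $-1$, $0$ or $1$ in such a way that every digit contributes only $O(1)$. The same weights serve all digits, which keeps the number of points small.

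Let $q\ge2$ be a power of two. For integers $a,b\ge0$ define
\[
\mu(a,b)=\Bigl\lfloor\frac{(a+1)(b+1)}q\Bigr\rfloor-\Bigl\lfloor\frac{(a+1)b}q\Bigr\rfloor-\Bigl\lfloor\frac{a(b+1)}q\Bigr\rfloor+\Bigl\lfloor\frac{ab}q\Bigr\rfloor .
\]
The sum of $\mu$ over a product of two integer intervals of sizes $\alpha$ and $\beta$ telescopes. It equals $\alpha\beta/q$ plus an alternating sum of the fractional parts of $ab/q$ at four corners. This alternating sum has absolute value at most $2-2/q$, and by periodicity it vanishes if $\alpha=q$ or $\beta=q$. The case $\alpha=\beta=1$ shows that $\mu\in\{-1,0,1\}$, and that $\mu\ge0$ if $q=2$.

A \emph{string} is a sequence $z=(z_0,z_1,\dots)$ of digits from $\{0,\dots,q-1\}$, of which finitely many are nonzero. Its \emph{position}, \emph{time} and \emph{weight} are
\[
x(z)=\sum_{i\ge0}z_iq^{-i-1},\qquad t(z)=\sum_{i\ge1}z_iq^{i-1},\qquad w(z)=\mu(z_0+z_2+z_4+\cdots,\ z_1+z_3+z_5+\cdots).
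\]
An \emph{$\alpha\times\beta$ rectangle} is a set of strings in which two consecutive digits range over intervals of sizes $\alpha$ and $\beta$, and all other digits are fixed. Consecutive digits enter different arguments of $\mu$. Therefore
\begin{equation}\label{eq:rect}
\text{the weight of an $\alpha\times\beta$ rectangle is within $2$ of $\alpha\beta/q$, and equals it if $\alpha=q$ or $\beta=q$.}
\end{equation}
In particular, the $q$ strings with any given time have total weight $1$.

For an interval $X\subset[0,1)$ and a finite set $I$ of times, let $W(X,I)$ be the total weight of the strings with position in $X$ and time in $I$. We write $[0,t)$ also for the set of times $\{0,\dots,t-1\}$.

A \emph{simple interval} is the set of numbers in $[0,1)$ whose first digits $z_0,\dots,z_{i-1}$ are prescribed and whose digit $z_i$ lies in an interval $Z$, for some $i\ge0$. Its length is $|Z|q^{-i-1}$. A \emph{simple block} is the set of times whose digits $z_{i+1},z_{i+2},\dots$ are prescribed and whose digit $z_i$ lies in an interval $Z$, for some $i\ge1$. Its size is $|Z|q^{i-1}$. Since $q$ is a power of two, all dyadic intervals $[j2^{-s},(j+1)2^{-s})\subset[0,1)$ and all dyadic blocks $[j2^s,(j+1)2^s)$ are simple.

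\begin{lemma}\label{lem:net}
Let $t\ge1$ be an integer and let $x\in[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is a simple interval, then $\bigl|W(X,[0,t))-|X|\,t\bigr|<5$.
\item If $I$ is a simple block, then $\bigl|W([0,x),I)-x\,|I|\bigr|<5$.
\item $\bigl|W([0,x),[0,t))-xt\bigr|\le5(1+\log_qt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be given by $i$ and $Z$. For a string with position in $X$, put $u=z_{i+1}+qz_{i+2}+\cdots$. Its time is $(u+\xi)q^i$, where $\xi\in[0,1)$ is a nondecreasing function of $z_i$ alone. Write $t=(u_0+\rho)q^i$ with $u_0$ an integer and $\rho\in[0,1)$. The strings counted by $W(X,[0,t))$ are those with $u<u_0$, and those with $u=u_0$ and $\xi<\rho$.

Group the strings with $u<u_0$ by the value of $\lfloor u/q\rfloor$. Each group is a rectangle in the digits $z_i,z_{i+1}$, and all groups except possibly the last are $|Z|\times q$ rectangles. By~\eqref{eq:rect}, their total weight is within $2$ of $|Z|u_0/q$. The remaining strings form an $\alpha\times1$ rectangle with $0\le\alpha\le q$, so their weight is within $2$ of a number in $[0,1]$. On the other hand, $|X|\,t=|Z|u_0/q+|Z|\rho/q$, and the last term lies in $[0,1)$. Both errors from~\eqref{eq:rect} are strictly less than $2$, so the total difference is less than $5$.

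(b) Let $I$ be given by $i$ and $Z$. For a string with time in $I$, put $u=z_{i-1}+qz_{i-2}+\dots+q^{i-1}z_0$. Its position is $(u+\xi)q^{-i}$, where $\xi\in[0,1)$ is an increasing function of $z_i$ alone. Write $x=(u_0+\rho)q^{-i}$ as before, so that $x\,|I|=|Z|u_0/q+|Z|\rho/q$. The argument of (a) now applies, with rectangles in the digits $z_{i-1},z_i$.

(c) The set $[0,t)$ is a disjoint union of simple blocks, one for each nonzero digit of $t$ in base $q$. There are at most $1+\log_qt$ of them, and we apply (b) to each.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:disc}]
Let $q$ be the largest power of two that is at most $\max(k,2)$, so that $\log q=\Theta(\log2k)$. For each string with $t(z)<m$, place a point at $(x(z),(t(z)+1)/m)$. The point is blue if $w(z)=1$, red if $w(z)=-1$, and omitted if $w(z)=0$. Then $|B|-|R|=m$ and $|B|+|R|\le qm$. If $q=2$ there are no red points, so $|B|+|R|\le km$ in all cases.

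For $x<1$ we have $B[x,y]-R[x,y]=W([0,x'),[0,\lfloor my\rfloor))$ for all $x'$ slightly larger than $x$, and for $x=1$ this holds with $x'=1$. Lemma~\ref{lem:net}(c) gives $D^*_{R,B}\le5\log_qm+6$.
\end{proof}

\section{A construction of a weak CDR with few inner leaves}\label{sec:weakupper}

As in the construction of~\cite{CKST}, we cut the quadrant into slices between the layers $L_M$ and $L_{2M}$, draw disjoint paths across each slice, and then attach the remaining vertices. In~\cite{CKST} each path follows its own segment as closely as possible, so neighboring paths often move towards each other and create inner leaves. We steer the paths by the weights of Section~\ref{sec:points}, which makes neighboring paths run in parallel almost all the time.

Fix a power of two $q\ge2$. For $1\le|v|\le128$, let the parent of $v$ be $v-e_2$ if $v_2>0$, and $v-e_1$ otherwise. This creates no inner leaves. Now let $M\ge128$ be a power of two, and consider the slice formed by the layers $M,\dots,2M$.

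\paragraph{The guides.}
Let $J=M/64$ and $\theta_j=j/J$ for $0\le j\le J$. We define monotone paths called \emph{guides}, and we denote by $x_j(t)$ the first coordinate of guide $j$ on the layer $L_{M+t}$, $0\le t\le M$. Guide $j$ aims at the value
\[
y_j(t)=\theta_jM+W\bigl([0,\theta_j),[0,t)\bigr).
\]
Guides $0$ and $J$ run along the axes, so $x_0(t)=y_0(t)=0$ and $x_J(t)=y_J(t)=M+t$. For other $j$, the increments of $y_j$ need not be $0$ or $1$, so the guide follows $y_j$ in blocks.

For $0<j<J$ put $\eta_j=\min(\theta_j,1-\theta_j)$, and let $\ell_j$ be the smallest power of two with $\eta_j\ell_j\ge8$. Then $16\le\ell_j\le M/8$ and $\eta_j\ell_j<16$. The \emph{rare} direction of guide $j$ is horizontal ($e_1$) if $\theta_j\le1/2$, and vertical ($e_2$) otherwise.

Cut $[0,M)$ into dyadic blocks of size $\ell_j$. By Lemma~\ref{lem:net}(b), the increase $\Delta$ of $y_j$ over a block satisfies $|\Delta-\theta_j\ell_j|<5$, and hence $0<\Delta<\ell_j$. The guide starts at $x_j(0)=64j$. In each block it makes $\Delta$ horizontal and $\ell_j-\Delta$ vertical steps, \emph{taking all its rare steps first}. Thus $x_j(t)=y_j(t)$ whenever $\ell_j$ divides $t$, and each block has at most $20$ rare steps.

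Since the start of the current block, both the number of rare steps and $\eta_j$ times the number of all steps lie in $[0,20]$. Together with Lemma~\ref{lem:net}(c), this gives
\begin{equation}\label{eq:guide}
|x_j(t)-\theta_j(M+t)|\le 25+5\log_qM\qquad(0\le j\le J,\ 0\le t\le M).
\end{equation}

A \emph{squeeze} of the pair $(j,j+1)$ is a step in which guide $j$ moves horizontally and guide $j+1$ moves vertically. The gap $x_{j+1}-x_j$ drops by one at a squeeze and does not drop at any other step.

\begin{lemma}\label{lem:guides}
The guides are vertex-disjoint, and the total number of squeezes in the slice is at most $(q+7)M$.
\end{lemma}

\begin{proof}
All gaps start at $64$. The pairs $(0,1)$ and $(J-1,J)$ have no squeezes, so let $0<j<J-1$. If $\theta_j\le1/2$, every squeeze is a rare step of guide $j$. Otherwise every squeeze is a rare step of guide $j+1$.

The numbers $\eta_j$ and $\eta_{j+1}$ differ by a factor of at most $2$, and so do $\ell_j$ and $\ell_{j+1}$. When $t$ is a multiple of $\max(\ell_j,\ell_{j+1})$, the gap equals $64+W([\theta_j,\theta_{j+1}),[0,t))$, which is at least $59$ by Lemma~\ref{lem:net}(a). There are at most $40$ squeezes before the next multiple, so the gap stays positive.

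We now count squeezes. Suppose first that the two guides have the same block size and the same rare direction. Both take their rare steps first, so in a block $I$ they move differently exactly $|W([\theta_j,\theta_{j+1}),I)|$ times. This is at most the number of strings with position in $[\theta_j,\theta_{j+1})$ and time in $I$. Summed over all such pairs and blocks, it is at most $qM$, the number of strings with time in $[0,M)$.

The rare directions differ only if $\theta_j=1/2$. Then $\ell_j=16$, and the pair has at most $20M/16$ squeezes. Every remaining pair has block sizes $\ell$ and $2\ell$ for some power of two $\ell\ge16$, and has at most $20M/\ell$ squeezes. Since $\ell_j$ is monotone in $j$ on either side of $J/2$, each $\ell$ occurs for at most two such pairs. These cases contribute at most $20M(1/16+2/8)\le7M$ in total.
\end{proof}

\paragraph{The remaining vertices.}
Consider a vertex of $L_{M+t+1}$ with first coordinate $x$, where $0\le t<M$. If it lies on a guide, its parent is the previous vertex of that guide. Otherwise $x_j(t+1)<x<x_{j+1}(t+1)$ for some $j$, and the vertex copies the step of guide $j$. That is, its parent is the vertex of $L_{M+t}$ with first coordinate
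\[
x'=x-\bigl(x_j(t+1)-x_j(t)\bigr).
\]
We have $x_j(t)<x'\le x_{j+1}(t+1)-1\le x_{j+1}(t)$. Therefore, if a vertex lies on or between guides $j$ and $j+1$, so do all its ancestors in the slice. Doing this in every slice defines a weak CDR on the quadrant.

\begin{lemma}\label{lem:construction}
On $\domain$, this weak CDR has at most $2(q+7)N$ inner leaves and error $O(1+\log_qN)$.
\end{lemma}

\begin{proof}
Every guide vertex below $L_{2M}$ has a child. Consider a vertex of $L_{M+t}$ that lies strictly between guides $j$ and $j+1$, with first coordinate $x_j(t)+r$. It has a child with first coordinate $x_j(t+1)+r$ unless $r\ge x_{j+1}(t+1)-x_j(t+1)$. This can happen only at a squeeze, and then for only one value of $r$. By Lemma~\ref{lem:guides}, the layers $M,\dots,2M-1$ contain at most $(q+7)M$ inner leaves. The powers of two $M<N$ add up to less than $2N$, which proves the first claim.

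For the error, let $E_0=25+5\log_qN$ and $\theta(v)=v_1/|v|$. By~\eqref{eq:guide}, a vertex on or between guides $j$ and $j+1$ of a slice with $M<N$ has $\theta_j-E_0/M\le\theta(v)\le\theta_{j+1}+E_0/M$. Hence $\theta$ changes by at most $(64+2E_0)/M$ between a vertex and any of its ancestors in that slice.

Now let $p\in\domain\setminus\{o\}$ and $v\in\dig(o,p)$, and suppose that $M\le|v|<2M$ for a power of two $M\ge128$. Adding the changes over the slices that start at $M,2M,4M,\dots$ gives $|\theta(v)-\theta(p)|\le2(64+2E_0)/M$. So
\[
\Bigl\|v-\frac{|v|}{|p|}\,p\Bigr\|_\infty=|v|\cdot|\theta(v)-\theta(p)|\le4(64+2E_0).
\]
The same bound on the distance is trivial if $|v|<128$. Finally, every point of $\overline{op}$ is within distance $1$ of $(|v|/|p|)\,p$ for some $v\in\dig(o,p)$. The error is therefore at most $8E_0+257$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weak}]
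If $\kappa<18N$, we use a planar CDR with $O(\log N)$ error~\cite{Luby,CKNT}, which has no inner leaves. Otherwise let $q\ge2$ be the largest power of two with $2(q+7)N\le\kappa$. Then $2+\kappa/N<4q+16\le q^5$, and Lemma~\ref{lem:construction} gives the result.
\end{proof}

\section{Final remarks}\label{sec:final}

For every fixed $d\ge3$, the optimal error of a CDR in $\Z^d$ now lies between $\Omega(\log N/\log\log N)$ and $O(\log N)$. We have not been able to decide which of the two is the truth.

Theorem~\ref{thm:weak} shows that the remaining factor cannot be gained by a better analysis of weak CDRs alone. The packing argument allows a plane to contain at least on the order of $EN$ inner leaves, whereas $N\sqrt{\log N}$ inner leaves already permit a planar error of $O(\log N/\log\log N)$. A lower bound of $\Omega(\log N)$ would have to use more about the CDR than the number of inner leaves that this argument allows.

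Our guess is that the lower bound is the correct order. To prove this, one would need weak CDRs like those of Section~\ref{sec:weakupper} in many parallel planes, arranged so that the inner leaves of each plane can be prolonged into the next. One would also have to reduce the error of the rays far from the coordinate planes. Even a CDR in $\Z^3$ with $o(\log N)$ error remains to be found.

\end{document}
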